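\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill{\it q.e.d.}\medskip}

\begin{document}
\begin{center}
{\Large On the Uniqueness of Quantum Teichm\"uller Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove a Stone--von Neumann theorem for Teichm\"uller space. Assign a positive self-adjoint length operator to every simple closed curve on a compact surface, possibly closed. Require that disjoint curves commute and that the quantum skein relations hold in each one-holed torus and four-holed sphere. For $0<\hbar<1/2$ the relations need only hold on their natural domains, while for $1/2\le\hbar<1$ we require their Weyl form. We show that an irreducible family of this kind is determined by its boundary lengths, and we compute it in Fenchel--Nielsen coordinates. Neither shear coordinates nor a mapping class group action is assumed; the action is a consequence. Together with the known existence results, this identifies every such family with a direct integral of the representations of Chekhov--Fock and Teschner.
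\end{abstract}

\section{Introduction}

Teichm\"uller space is a phase space for three-dimensional gravity \cite{V}, and its observables are the geodesic functions $G_\gamma=2\cosh(\ell_\gamma/2)$. Chekhov and Fock \cite{CF} and Kashaev \cite{K} quantized it in coordinates attached to a spine of the surface. In their account of this theory, Chekhov and Penner \cite{CP} take the uniqueness of the quantization as a working assumption, and they list the properties that quantum geodesics should have. We show that two of these properties, commutativity for disjoint curves and the skein relations, already determine the Hilbert space and the operators.

The classical theorem of Stone and von Neumann does not settle this question. It applies to shear coordinates, which are auxiliary: an abstract family of geodesic operators does not come with them, and a closed surface has no spine. The geodesic operators themselves obey nonlinear relations.

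The statement is simplest for $0<\hbar<1/2$. Suppose that the $\ell_\gamma$ are positive self-adjoint operators which commute for disjoint curves. Suppose that, whenever $\alpha$ and $\beta$ meet minimally in a one-holed torus or four-holed sphere, the skein relations hold on the domain of $G_\beta(G_\alpha+2)$. {\it Then any two irreducible families with the same boundary lengths are unitarily equivalent.} Theorem~\ref{main} proves this for every surface, describes the reducible families as well, and covers $0<\hbar<1$ under a condition of Weyl type.

The classical counterpart is Luo's theorem \cite{L} that relations in these two kinds of subsurface characterize geodesic length functions. At roots of unity, generic finite-dimensional irreducible representations of the skein algebra are determined by their central characters \cite{BW,FKL}. Bai \cite{Bai} proved a uniqueness property of the Chekhov--Fock coordinate changes. For the Virasoro crossing kernels there are uniqueness arguments which assume analyticity and shift equations; see \cite{E}. None of these results classifies Hilbert space representations by unbounded operators.

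The closest earlier work is that of Teschner and Teschner--Vartanov \cite{T1,TV,T2}. They diagonalized the lengths of a pants decomposition in the Chekhov--Fock representation and extended the theory to closed surfaces. The difference operator at which we arrive is theirs, and it belongs to the family studied by Ruijsenaars \cite{R}. Our result is that nothing else can occur. The idea of expressing integrability by a resolvent is familiar from the quantum plane \cite{OS}.

The proof uses long earthquakes. Twisting along $\alpha$ turns the length of a transverse curve into a momentum conjugate to $\ell_\alpha$, defined on two copies of the Hilbert space. The skein relations dictate the reflection that exchanges the copies. When two disjoint curves cross $\alpha$, we obtain two formulas for one reflection. Comparing them at $\ell_\alpha=0$ determines the theory on a five-holed sphere or two-holed torus, and the general case follows.

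The paper is arranged as follows. Section 2 contains the definitions and the main theorem. Sections 3 and 4 treat small subsurfaces, and Section 5 completes the proof. Existence is quoted from the literature in Section 5.2 and is not used in the proof of uniqueness. Section 6 has closing remarks. Appendix A studies the model operator, and Appendix B removes the Weyl condition for $\hbar<1/2$.

\section{Algebra of quantum geodesics}

Fix $0<\hbar<1$ and a compact connected oriented surface $F=F_g^s$ with $s\ge0$ boundary components and $d=3g-3+s\ge1$. A {\it curve} is an isotopy class of noncontractible simple closed curves; boundary curves are allowed. Hilbert spaces are separable, and inner products are linear on the left. Self-adjoint operators {\it commute} if their spectral projections do.

\subsection{Skein relations}

Curves $\alpha,\beta$ are {\it neighbors} if, in minimal position, they meet once, or twice with opposite signs. A regular neighborhood of $\alpha\cup\beta$ is their {\it window}. It is a one-holed torus or a four-holed sphere, and we put respectively
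$$\theta=\pi\hbar/2\quad\hbox{or}\quad\theta=\pi\hbar,\qquad t=e^{i\theta}.$$
The neighbors of $\alpha$ in this window form a sequence $\beta_n$ with $\beta_0=\beta$. Consecutive terms differ by a twist (torus) or half-twist (sphere) about $\alpha$. Write
$$x=\ell_\alpha/2,\qquad A=G_\alpha=2\cosh x,\qquad G_n=G_{\beta_n},$$
and let $p_j=2\cosh\lambda_j$ be the geodesic functions of the boundary of the window.

For the sphere, put $r_\gamma=p_ip_j+p_kp_l$ if $\gamma$ separates holes $i,j$ from $k,l$, and put $\kappa=p_1p_2p_3p_4+\sum p_j^2-4$. For the torus, put $r_\gamma=0$ and $\kappa=p_1-2$. Then $r_n=r_{\beta_n}$ depends only on the parity of $n$. With the direction of the indexing fixed by the orientation, the skein relations are \cite{BP,T2}
\begin{align}
AG_0&=t^{-1}G_1+tG_{-1}+r_1,\label{s1}\\
G_1G_{-1}&=t^2A^2+t^{-2}G_0^2+tr_\alpha A+t^{-1}r_0G_0+\kappa+2-t^2-t^{-2}.\label{s2}
\end{align}
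They hold {\it weakly} on a subspace if they hold when each product $XY$ is read as $\langle Y\psi,X\chi\rangle$, for $\psi,\chi$ in that subspace.

\subsection{Quantum hyperbolic structures}

Set
$$m_n(x)=\frac{Ar_{n+1}+2r_n\cos\theta}{A^2-4\cos^2\theta},\qquad b_n=G_n-m_n(x).$$
The functions $m_n$ are bounded, and (\ref{s1}) becomes $Ab_0=t^{-1}b_1+tb_{-1}$. In a spectral representation of $x$, define the measurable sections
\begin{equation}\label{pm}
\psi^\pm=\pm\frac{t^{-1}b_1\psi-e^{\mp x}b_0\psi}{2\sinh x}.
\end{equation}
For a function $g$, write $g_\pm(x)=g(x\pm2i\theta)$. The relations (\ref{s1}) and their adjoints formally give $(g\psi)^\pm=g_\pm\psi^\pm$ when $g$ is a polynomial in $A$. The Weyl form of the relations asks for the same identity for Gaussians. Let $\WW$ be the span of the functions $z^ke^{-az^2+cz}$ with $k\ge0$, $a>0$, $c\in\mathbb C$, and let $\GG$ be its even part.

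\begin{defin}\label{qhs}\rm
A {\it quantum hyperbolic structure} on $F$ is a family of self-adjoint operators $\ell_\gamma\ge0$ on a Hilbert space $H$, injective unless $\gamma$ is a boundary curve of $F$, with the following properties.

{\bf (a)} The operators of disjoint curves commute.

\noindent For each ordered pair of neighbors, on each spectral subspace where the boundary lengths of the window are bounded:

{\bf (b)} The span $\DD$ of the vectors $g(x)\psi$, for $g\in\GG$ and $\psi\in D(G_0)$, lies in the domains of $G_0,G_{\pm1}$, and (\ref{s1}), (\ref{s2}) hold weakly on $\DD$.

{\bf (c)} $(g\psi)^\pm=g_\pm\psi^\pm$ for $g\in\GG$ and $\psi\in\DD$.
\end{defin}

The algebraic relations see $\hbar$ only modulo 4, so some condition on domains is to be expected. For small $\hbar$ a very mild one is enough, as we prove in Appendix B.

\begin{proposition}\label{small}
If $\hbar<1/2$, then conditions {\rm(b)} and {\rm(c)} in Definition~\ref{qhs} may be replaced by the equivalent condition

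{\rm\bf (b$'$)} The domain of $G_0(A+2)$ lies in the domains of $G_0,G_{\pm1}$, and {\rm(\ref{s1})}, {\rm(\ref{s2})} hold weakly on it.
\end{proposition}

\subsection{The model and the main theorem}

Let the $\lambda_j\ge0$ be numbers. With $c=2\cosh y$, define
$$\Pi(y)=c^2+r_\alpha c+\kappa+\frac{r_0^2+r_1^2+r_0r_1c}{c^2-4}.$$
For the torus, $\Pi=2\cosh2y+p_1$. For the sphere, if $\alpha$ separates $1,2$ from $3,4$,
\begin{equation}\label{fac}
4\sinh^2y\;\Pi(y)=\prod_\pm\bigl(c+2\cosh(\lambda_1\pm\lambda_2)\bigr)\bigl(c+2\cosh(\lambda_3\pm\lambda_4)\bigr).
\end{equation}
Let $W(y)$ be the positive square root of $\frac14\cosh^2(y/\hbar)\Pi(y)$ for the torus, and of $\frac14\sinh^2(y/\hbar)\Pi(y)$ for the sphere. Since $\hbar<1$, the even function $W$ is holomorphic near $|\im y|\le\theta$, where its only zeros are simple ones at $\pm i\theta$. Put
$$\rho(x)=\sinh x\,\sinh(x/\hbar),\quad \LL=L^2(\R_+,\rho\,dx),\quad v(x)=\frac{W(x+i\theta)}{\rho(x)},\quad E=e^{ix^2/4\theta}.$$
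Let $\CC\subset\LL$ consist of the even functions which are holomorphic, with Gaussian decay, in some strip wider than $|\im x|\le2\theta$. On $\CC$ define
$$Bf=v(x)f_++v(-x)f_-.$$

\noindent{\bf Torus Example}~ For $F_1^1$ we have $m_n=0$, and (\ref{s1}) gives the algebra $so_q(3)$ of \cite{CP}, with $q=e^{-i\pi\hbar}$. Here $v(x)=i\sqrt{2\cosh(2x+i\pi\hbar)+p_1}\,/(2\sinh x)$.

\medskip
The next lemma is proved in Appendix A.

\begin{lemma}\label{model}
{\bf 1.} $B$ is essentially self-adjoint on $\CC$. Its closure, also denoted $B$, is positive and has a bounded inverse.

{\bf 2.} The form domain of $B$ consists of functions holomorphic in $|\im x|<\theta$. Multiplication by a bounded even holomorphic function $g$ on this strip preserves it, and $\|B^{1/2}gf\|\le\sup|g|\,\|B^{1/2}f\|$.

{\bf 3.} The pair $x,B$ is irreducible, $(x+i)^{-1}B^{-1}$ is compact, and $B^{-1}$ is norm continuous in the $\lambda_j$.

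{\bf 4.} The operators $G_n=E^nBE^{-n}+m_n$ satisfy {\rm(b)} and {\rm(c)}. They satisfy {\rm(b$'$)} if $\theta<\pi/2$.
\end{lemma}

Call a pair of neighbors $(\alpha,\beta)$ {\it standard} if $H=\LL\otimes K$, where $x$ is the variable of $\LL$, the $\lambda_j$ act on $K$, and $G_\beta=B+m_0$. The last operator is a direct integral over the joint spectrum of the $\lambda_j$.

By irreducibility in each fiber, this presentation is unique up to a unitary of $K$. The type I factor $N(\alpha,\beta)=\mathcal B(\LL)\otimes1$ is therefore well defined. For the same reason, $\ell_\alpha,\ell_\beta$ and the $\lambda_j$ generate the same von Neumann algebra as $N(\alpha,\beta)$ and the $\lambda_j$.

Choose a pants decomposition $\alpha_1,\dots,\alpha_d$ in which no pair of pants is glued to itself. This is possible unless $F=F_1^1$, where we take any. Let $\delta_i$ be a neighbor of $\alpha_i$ disjoint from the other $\alpha_j$.

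\begin{theorem}\label{main}
Every quantum hyperbolic structure on $F$ has a presentation $H=\LL^{\otimes d}\otimes K$ in which the boundary lengths of $F$ act on $K$, the operator $\ell_{\alpha_i}/2$ is the $i$th variable, and $G_{\delta_i}$ is the operator $B+m_0$ in that variable.

The bounded operators which intertwine all the lengths of two such structures are exactly the $1\otimes u$, where $u$ intertwines their boundary lengths.

In particular, a structure is irreducible if and only if $\dim K=1$, and irreducible structures with the same boundary lengths are unitarily equivalent.
\end{theorem}

\section{One-holed tori and four-holed spheres}

\subsection{Doubling}

Regard vectors of $H$ as sections over the spectrum of $x$. Let $\hat H=H\oplus H$ be the space of sections over $\R\setminus\{0\}$, with the second copy placed at $-x$. Let $J$ exchange the copies, and identify $H$ with the even sections. Write $[\Psi,\Phi]$ for the integral over $\R$ of the pointwise inner product, taken as a principal value at $0$ when necessary. Thus $\langle(1+J)\Psi,\chi\rangle=[\Psi,\chi]$ for $\chi\in H$. The earthquake along $\alpha$ enters through
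$$I_\tau=(1+J)e^{-i\tau x}:\hat H\to H.$$

Let $\Sigma_\pm$ be the closed strip between $\R$ and $\R\pm2i\theta$. A function is {\it admissible} on a strip if it is holomorphic, with at most exponential growth, in a wider strip. In Appendix A we construct a function $\Omega$, continuous in the $\lambda_j$, such that $(\Omega(z)/z)^{\pm1}$ are admissible on $\Sigma_+$ and, on $\R$,
\begin{equation}\label{Om}
\Omega_+=v\Omega,\qquad|\Omega|^2=\rho,\qquad\Omega(-x)=-\overline{\Omega(x)}.
\end{equation}
The phase $S=\Omega/\overline\Omega$ is smooth, $S(0)=1$, and $|S'(x)|\le C(1+\sum\lambda_j)$ for $|x|\le1$. Moreover $S'(0)=i\varphi$, where
\begin{equation}\label{phi}
\varphi={\rm const}-\frac{\pi}{4\theta^2}\int_\R\frac{\log W(y)\,dy}{\cosh^2(\pi y/2\theta)}
\end{equation}
and the constant does not depend on the $\lambda_j$.

\begin{theorem}\label{one}
A pair of neighbors satisfying {\rm(b)} and {\rm(c)} is standard, and $b_{\pm1}=E^{\pm1}BE^{\mp1}$. More precisely, there is a self-adjoint $P$ on $\hat H$, commuting with the $\lambda_j$, such that:

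{\bf 1.} $\hat H=L^2(\R)\otimes K$ with $P=i\partial_x$, and the standard presentation is $f=\Psi/\Omega$;

{\bf 2.} $J=-S(x)R$, where $R\Psi(x)=\Psi(-x)$ in this tensor product;

{\bf 3.} $(e^{-2\theta\tau}G_\beta+1)^{-1}I_\tau-I_\tau(e^{2\theta P}+1)^{-1}\to0$ strongly as $\tau\to+\infty$.
\end{theorem}

The proof uses only that $G_\beta$ is bounded below, so by Lemma~\ref{model} these conclusions hold for every standard pair. Since $E\in N(\alpha,\beta)$, the factor $N(\alpha,\beta_n)$ does not depend on $n$.

\subsection{Proof of Theorem~\ref{one}}

By taking a direct sum, we may assume that the $\lambda_j$ are bounded. They commute with all operators below and all estimates are uniform in them, so we write them as constants.

For $\psi\in\DD$, extend $\psi^+$ to $x<0$ by $\psi^+(-x)=\psi^-(x)$. Then (\ref{s1}) and (c) read
\begin{equation}\label{bn}
b_n\psi=(1+J)\,t^ne^{nx}\psi^+\quad(n=0,\pm1),\qquad(g\psi)^+=g_+\psi^+.
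\end{equation}
The even part of $\psi^+$ and the section $x\psi^+$ are square integrable, with Gaussian decay. Hence the principal values below exist, and they are bounded by a weighted $C^1$ norm of the multiplier.

Every $\psi\in\DD$ is $e^{-\eps x^2}\psi_1$ for some $\eps>0$ and $\psi_1\in\DD$. So (\ref{bn}) also holds for $g=\cos\tau z$ and for even polynomials. For the same reason, identities (\ref{sym}) and (\ref{cub}) below extend from exponentials to admissible $k$, by writing $ke^{-\eps z^2}$ as a Fourier integral.

\medskip\noindent{\sl Step 1: symmetry.} For $\psi,\chi\in\DD$ and $k$ admissible on $\Sigma_+$,
\begin{equation}\label{sym}
[k\psi,\chi^+]=[k_+\psi^+,\chi].
\end{equation}
Indeed, let $f(\tau)$ be the difference of the two sides for $k=e^{i\tau z}$. Symmetry of $b_0$ on the vectors $\cos(\tau x)\psi,\chi$ gives $f(\tau)+f(-\tau)=0$. On the vectors $\psi,\cos(\tau x)\chi$ it gives $e^{2\theta\tau}f(\tau)+e^{-2\theta\tau}f(-\tau)=0$. Hence $f=0$.

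\medskip\noindent{\sl Step 2: the second skein relation.} Put
$$M(x)=\frac{\Pi(x+i\theta)}{2\sinh x},\qquad\zeta(x)=t^{-1}\frac{r_0e^{x-i\theta}+r_1}{2\sinh(x-i\theta)}.$$
Clearing denominators verifies the identities
\begin{gather*}
\zeta=t^{-1}e^xm_1-t^{-2}m_0,\qquad\zeta(-x)+\zeta_+(x)=t^{-1}r_0,\\
e^xM(x)+e^{-x}M(-x)=t^2A^2+tr_\alpha A+\kappa+2-t^2-t^{-2}+t^{-1}r_0m_0+t^{-2}m_0^2-m_1^2.
\end{gather*}
Define $L(k)=[2k_-\sinh x\,J\psi^+,\chi^+]-[kM\psi,\chi]$. On substituting (\ref{bn}), the weak form of (\ref{s2}) becomes
\begin{equation}\label{red}
L(e^z)=[\zeta_+\psi^+,\chi]-[\zeta\psi,\chi^+].
\end{equation}

Replace $\psi$ by $g\psi$, where $g=(z^2+\theta^2)\cos\tau z$ and $\tau\in\R$. As $g\zeta$ is admissible on $\Sigma_+$, (\ref{sym}) gives $L(e^zg)=0$. Exchanging $\psi$ and $\chi$, conjugating, and reflecting $x$ gives $L(e^{-z}g)=0$.

The entire function $f(\tau)=L((z^2+\theta^2)e^{i\tau z})$ is therefore odd about both $i$ and $-i$, so it has period $4i$. In a period strip it is $O(1+|\tau|)$ for ${\rm Re}\,\tau\le0$, and by oddness also for ${\rm Re}\,\tau\ge0$. It is thus constant, and so zero. We conclude that
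\begin{equation}\label{cub}
L(k)=0\quad\hbox{if $k$ is admissible on $\Sigma_-$ and $k(-i\theta)=0$}.
\end{equation}

\medskip\noindent{\sl Step 3: $\psi^+\in\hat H$.} Only integrability at $0$ is in question, so we may replace $\psi$ by $(x^2+\theta^2)\psi$. Then (\ref{cub}) holds for all admissible $k$. Take $\chi=\psi$ and $2k=(z+2i\theta+i\eps)^{-1}$. The term $[kM\psi,\psi]$ stays bounded as $\eps\to0$. Let $\psi_e,\psi_o$ be the even and odd parts of $\psi^+$, and let $w=x\sinh x/(x^2+\eps^2)$. The other term is
$$\int w\,(|\psi_e|^2-|\psi_o|^2)+\int\frac{2\eps\sinh x}{x^2+\eps^2}\,\im(\psi_e,\psi_o).$$
Since $\eps|\sinh x|/(x^2+\eps^2)\le(w\sinh x/x)^{1/2}$, the finite number $X=\int w|\psi_o|^2$ satisfies $X\le C+CX^{1/2}$. Let $\eps\to0$.

\medskip\noindent{\sl Step 4: the shift operator.} For $h_j\in\WW$ and $\psi_j\in\DD$, put $\Psi=\sum h_j\psi_j$ and $\Psi'=\sum(h_j)_+\psi_j^+$. Such $\Psi$ are dense in $\hat H$. We have $I_\tau\Psi\in\DD$, and (\ref{bn}) gives
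\begin{equation}\label{lim}
e^{-2\theta\tau}b_0I_\tau\Psi-I_\tau\Psi'\to0\qquad(\tau\to+\infty).
\end{equation}
As $x$ is injective, the Ces\`aro means of $e^{\pm2i\tau x}$ tend strongly to zero. Those of $\langle I_\tau\Psi',I_\tau\Psi\rangle$ therefore tend to $[\Psi',\Psi]$. Since $b_0$ is bounded below, $[\Psi',\Psi]\ge0$. By polarization and density, $\Psi\mapsto\Psi'$ is a well-defined positive symmetric operator. Let $V$ be its closure.

For $\psi\in D(b_0)$ put $\psi^+=(g\psi)^+/g_+$, where $g=e^{-\eps x^2}$. Then $V(h\psi)=h_+\psi^+$ for $h\in\WW$. By the closed graph theorem, $\psi\mapsto h_+\psi^+$ is bounded from $D(b_0)$ to $\hat H$. For $\chi\in\DD$,
\begin{equation}\label{adj}
\langle b_0\psi,g\chi\rangle=[g_-\psi,V\chi]=[g\psi^+,\chi],
\end{equation}
so $b_0\psi=(1+J)\psi^+$ on all of $D(b_0)$.

We claim that $V+1$ is onto. Given $\Phi\in\hat H$, put
$$\chi_\tau=(b_0+e^{2\theta\tau})^{-1}I_\tau\Phi,\qquad\Psi_\tau=e^{2\theta\tau}e^{i\tau x}\chi_\tau.$$
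For large $\tau$, both $\Psi_\tau$ and $b_0\chi_\tau$ are bounded. For $h\in\WW$,
$$V(h\Psi_\tau)=h_+e^{i\tau x}\chi_\tau^+=h_+\bigl(\Phi-\Psi_\tau+e^{2i\tau x}J\Phi-Je^{-i\tau x}\chi_\tau^+\bigr).$$
For every $h\in\WW$, the vector $h_+e^{-i\tau x}\chi_\tau^+=e^{-2\theta\tau}V(he^{-i\tau x}\chi_\tau)$ is bounded, and its pairings with $D(V)$ tend to zero. So the last term in the display tends weakly to zero. If $\Psi$ is a weak limit point of the Ces\`aro means of $\Psi_\tau$, then $V(h\Psi)=h_+(\Phi-\Psi)$. Taking $h=e^{-\eps z^2}$ and $\eps\to0$ proves the claim. Thus $V$ is self-adjoint.

\medskip\noindent{\sl Step 5: the reflection.} Let $k\in\WW$ vanish at $0$ and $-i\theta$. Absorbing the factors $h_j$ into $k$ and taking closures, we obtain from (\ref{cub})
\begin{equation}\label{cubV}
[2k_-\sinh x\,JV\Psi,V\Phi]=[kMJ\Psi,\Phi],\qquad\Psi,\Phi\in D(V).
\end{equation}
In particular $V$ is injective. Write $V=e^{2\theta P}$. By construction $e^{i\tau x}Ve^{-i\tau x}=e^{2\theta\tau}V$, so the classical Stone--von Neumann theorem gives $\hat H=L^2(\R)\otimes K$ with $V\Psi=\Psi_+$. Assertion 3 follows from (\ref{lim}).

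Since $JxJ=-x$, we have $J=-S(x)U(x)R$ for a measurable family of unitaries $U(x)$ on $K$. By (\ref{Om}), the function $\Xi=SM$ continues to $\Sigma_-$ as
$$\Xi(z)=\frac{\sinh(z/\hbar)\,\Pi(z+i\theta)}{2\,\Omega(-z)^2},\qquad\hbox{and}\qquad\Xi_-(x)=2S(x)\sinh x.$$
Its only zero in $\Sigma_-$ is a simple one at $-2i\theta$.

Let $\omega=z(z+i\theta)(z+2i\theta)/(z-i)^4$, and let $w\in\WW$ and $\xi,\xi'\in K$. For small $\eps$ we can write $\omega w=\Xi\,k\,h\,e^{-\eps z^2}$, where $k=z(z+i\theta)e^{-\eps z^2}$ and $h$ is holomorphic near $\Sigma_-$ with Gaussian decay. Apply (\ref{cubV}) to $\Psi=h(-x)\xi$ and $\Phi=e^{-\eps x^2}\xi'$. For the bounded function $u(x)=(U(x)\xi,\xi')$ we get
$$\int_\R u\,\omega_-w_-\,dx=\int_\R u\,\omega w\,dx.$$
Since $\WW$ is a core for the shift operator, $u\omega$ belongs to the Hardy space of $\Sigma_-$ and has lower boundary value $u\omega_-$. Both boundary values are bounded, so $u\omega$ is bounded in $\Sigma_-$.

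It follows that $u$ extends to a $2i\theta$-periodic meromorphic function of polynomial growth, with at most simple poles, lying in $i\theta\mathbb Z$. There is no pole at $0$, since $u$ is bounded on $\R$. Hence $U(x)=U_0+U_1\tanh(\pi x/2\theta)$. Unitarity forces $U_1^*U_1=0$, and $J^2=1$ gives $U_0^2=1$.

\medskip\noindent{\sl Step 6: the sign.} Since $b_0\psi=(1+J)\psi^+$ and $V$ is symmetric, (\ref{adj}) holds for every even $\chi\in D(V)$. It shows that $e^{-\eps x^2}\chi\in D(b_0^*)=D(b_0)$ for all $\eps>0$. These vectors therefore lie in $\DD$.

Suppose that $U_0\xi=-\xi\ne0$. Then $\psi=\Omega(x)x^{-1}e^{-x^2}\xi$ is such a vector. Apply (\ref{cub}) with $\chi=\psi$ and $k=(z+i\theta)e^{i\tau z}$, and let $\tau\to-\infty$. The first term of $L(k)$ tends to zero. The second is the principal value Fourier transform of a function with a simple pole at $0$. It tends to a nonzero multiple of $(\Pi(i\theta)\xi,\xi)$. But $\Pi(i\theta)$ is strictly positive for the torus and strictly negative for the sphere. This contradiction gives $U_0=1$, which is assertion 2.

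Now $f=\Psi/\Omega$ identifies $H$ with $\LL\otimes K$. The algebraic tensor product $\CC\otimes K$ lies in $\DD$, and there $f^+=vf_+$. So (\ref{bn}) says that $b_n=E^nBE^{-n}$ on $\CC\otimes K$. Essential self-adjointness finishes the proof.\qed

\section{Five-holed spheres and two-holed tori}

\subsection{Pentagons}

Let $Y\subset F$ be a five-holed sphere or a two-holed torus with noncontractible boundary curves. A {\it pentagon} in $Y$ consists of the following curves.

In the sphere, place the holes in cyclic order, and let $\gamma_1,\gamma_2,\gamma_3,\gamma_4,\gamma_0$ surround the consecutive pairs $12,34,51,23,45$. In the torus, let $\gamma_1,\gamma_2$ be distinct disjoint curves, each meeting $\gamma_4$ once. Let $\gamma_3$ bound the window of $\gamma_2,\gamma_4$, and let $\gamma_0$ bound that of $\gamma_1,\gamma_4$.

In both cases $\gamma_j$ is disjoint from $\gamma_{j+1}$, indices being taken modulo 5. The pairs
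\begin{equation}\label{pairs}
(\gamma_1,\gamma_3),\quad(\gamma_1,\gamma_4),\quad(\gamma_2,\gamma_0),\quad(\gamma_2,\gamma_4)
\end{equation}
are neighbors. Apart from curves of $\partial Y$, their windows are bounded by $\gamma_2,\gamma_0,\gamma_1,\gamma_3$ respectively. Put $x_j=\ell_{\gamma_j}/2$.

\begin{proposition}\label{pent}
In a quantum hyperbolic structure, $N(\gamma_1,\gamma_3)$ commutes with $N(\gamma_2,\gamma_0)$. Moreover, $x_4$ is affiliated with the von Neumann algebra generated by $x_0,\dots,x_3$ and the lengths of $\partial Y$.
\end{proposition}

\subsection{Proof of Proposition~\ref{pent}}

Decomposing into a direct integral, we may take the lengths of $\partial Y$ to be numbers. In the sphere we may also assume $p_3\ge p_4$. Indeed, a half-twist about $\gamma_2$ exchanges these holes and fixes $\gamma_1,\gamma_2,\gamma_3$, and by Theorem~\ref{one} it affects neither conclusion. From now on we use only that consecutive $x_j$ commute and that the pairs (\ref{pairs}) are standard.

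\medskip\noindent{\sl Step 1: two formulas for one reflection.} Double $H$ along $\gamma_1$, and call the resulting real variable $a$. For $j=3,4$, the pair $(\gamma_1,\gamma_j)$ gives $\theta_j,P_j,R_j,S_j$, and $V_j=e^{2\theta_jP_j}$.

The maps $I_\tau$ are the same for both pairs. They are asymptotically isometric by the Riemann--Lebesgue lemma. Since $x_3$ and $x_4$ commute, assertion 3 of Theorem~\ref{one} shows that $V_3$ and $V_4$ commute. Polynomial approximation and a cutoff then give
\begin{equation}\label{joint}
f(e^{-2\theta_3\tau}G_{\gamma_3},e^{-2\theta_4\tau}G_{\gamma_4})I_\tau-I_\tau f(V_3,V_4)\to0
\end{equation}
strongly, for bounded continuous $f$ on $(0,\infty)^2$.

The self-adjoint operator $Z=P_4-P_3$ commutes with $a$ and $P_3$, as does $x_2$. Write $\hat H=L^2(\R)\otimes K$ with $P_3=i\partial_a$. Then $Z$ and $x_2$ act on $K$, and
$$P_4=e^{iaZ}P_3e^{-iaZ},\qquad R_4=e^{2iaZ}R_3.$$
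As $x_0$ commutes with $a$ and $P_4$, we have $x_0=e^{iaZ}ye^{-iaZ}$ for an operator $y$ on $K$. Equating the two expressions for $J$ gives
\begin{equation}\label{refl}
S_3(a;x_2)=e^{iaZ}\,S_4(a;y)\,e^{iaZ}\quad\hbox{on }K.
\end{equation}
This holds for almost all $a$, and by continuity for all.

\medskip\noindent{\sl Step 2: the pair $(x_2,y)$ is standard, with boundary parameter $x_1=0$.} Let $G^a$ be the model operator for $(\gamma_2,\gamma_0)$ at $x_1=a$. For almost every $a>0$ there is a unital $*$-homomorphism $\pi_a:\mathcal B(\LL)\to\mathcal B(K)$ which sends the resolvents of $x$ and $G^a$ to those of $x_2$ and $e^{iaZ}(2\cosh y)e^{-iaZ}$.

Let $a\to0$. The resolvent of $G^a$ converges in norm by Lemma~\ref{model}, and its image converges strongly. So the $\pi_a$ converge pointwise strongly to a representation $\pi$ of the $C^*$-algebra generated by the resolvents of $x$ and $G^0$. This algebra is irreducible and contains the compact operator $(x+i)^{-1}(G^0+i)^{-1}$, so it contains all compact operators. The image of that operator under $\pi$ has dense range. Hence $\pi$ is a multiple of the identity representation. We may write $K=\LL\otimes K'$, with $x_2=x\otimes1$ and $2\cosh y=G^0\otimes1$.

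\medskip\noindent{\sl Step 3: $D(Z)\cap D(x_2)$ is a core for $Z$.} Consider the pair $(\gamma_2,\gamma_4)$. In the torus, $m_0=0$. In the sphere, $r_1-r_0=(p_3-p_4)(G_{\gamma_3}-p_2)$, so $m_0\ge0$ on the subspace where $G_{\gamma_3}\ge p_2$. By (\ref{joint}), each $I_\tau\Psi$ lies asymptotically in this subspace.

Put $g=e^{-\eps x_2^2}$ with $0<\eps\le1$, and $T=G_{\gamma_4}G_{\gamma_3}^{-\theta_4/\theta_3}$. Where $m_0\ge0$, part 2 of Lemma~\ref{model} gives, for every $\delta>0$,
$$g\,(T+\delta)^{-1}g\le e^{2\pi^2}(T+\delta)^{-1}.$$
By (\ref{joint}), the same inequality holds with $e^{2\theta_4Z}$ in place of $T$. Letting $\delta\to0$ and taking adjoints, we find $\|e^{\pm\theta_4Z}ge^{\mp\theta_4Z}\|\le e^{\pi^2}$.

The three lines theorem and Cauchy's estimate now bound the commutator of $Z$ with $g$, uniformly in $\eps$. So for $\psi\in D(Z)$, the vectors $g\psi$ lie in $D(Z)\cap D(x_2)$ and converge to $\psi$ weakly in the graph norm of $Z$. This proves the claim.

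\medskip\noindent{\sl Step 4: determination of $Z$.} For $\psi$ in this core, (\ref{refl}) shows that
$$S_4(a;y)\psi=e^{-iaZ}S_3(a;x_2)e^{-iaZ}\psi$$
is differentiable at $a=0$. By the spectral theorem $\psi\in D(\varphi_4(y))$, and
\begin{equation}\label{Z}
2Z\psi=\varphi_3(x_2)\psi-\varphi_4(y)\psi,
\end{equation}
with $\varphi_j$ as in (\ref{phi}). The symmetric operator $\varphi_3(x_2)-\varphi_4(y)$ is therefore essentially self-adjoint, with closure $2Z$.

By Step 2, it follows that $Z=Z_0\otimes1_{K'}$, where $Z_0$ depends only on the lengths of $\partial Y$. The same is then true of $P_4$, $J$ and $x_0$, and so of all five $x_j$. Thus {\it every system satisfying our hypotheses is a multiple of a single one}.

We may take $K'=\mathbb C$. Then $x_1,x_2$ have simple joint Lebesgue spectrum. A function of them which commutes with $x_3$ is independent of $x_1$, and one which commutes with $x_0$ is independent of $x_2$. So $x_0,\dots,x_3$ act irreducibly, which proves the assertion about $x_4$.

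\medskip\noindent{\sl Step 5: commutativity.} Write $H=\LL\otimes\LL$ in the standard presentation of $(\gamma_1,\gamma_3)$. The presentation of $(\gamma_2,\gamma_0)$ differs from this one by a unimodular function $U(x_1,x_2)$. We must show that $U$ is a product of functions of one variable.

The model operators commute with complex conjugation. So the conjugate system also satisfies our hypotheses, and by Step 4 it is equivalent to the original one. The equivalence commutes with $x_1,x_2,x_3$, so it is a function $u(x_2)$. Then $uU^2$ commutes with the model operator in $x_2$, so it is a function of $x_1$. Hence $U^2$ is a product.

It remains to see that $U(a,\cdot)$ is continuous for almost every $a$. For then $U(a,\cdot)/U(a',\cdot)$ is continuous with constant square, and so is constant.

Give the form domain $Q$ of $G^0$ the norm defined by $G^0+C$, where $m_0+C>0$. The operator $e^{ia\varphi_4(y)}$ is an isometry of $Q$. By (\ref{fac}) and (\ref{phi}), $\varphi_3$ is even and holomorphic near $|\im x_2|\le\pi\hbar$, with bounded imaginary part. So $e^{ia\varphi_3(x_2)}$ has norm at most $e^{C'|a|}$ on $Q$, by Lemma~\ref{model}. Trotter's product formula and (\ref{Z}) give $e^{iaZ}Q=Q$.

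Thus the fiber of $G_{\gamma_0}$ at $a$, acting on $K$, has form domain $Q$. In particular $\Omega(a;x_2)U(a,x_2)e^{-x_2^2}\in Q$, and the functions in $Q$ are continuous.\qed

\section{General surfaces}

\subsection{Proof of the main theorem}

The {\it window} of a curve in a pants decomposition is the union of the adjacent pairs of pants.

\begin{lemma}\label{gen}
Take any pants decomposition, one neighbor of each of its curves in the corresponding window, and the boundary curves of $F$. The von Neumann algebra $\mathcal M$ generated by these lengths has every $\ell_\gamma$ affiliated with it.
\end{lemma}

\noindent{\sl Proof}~ Call $\gamma$ {\it known} if $\ell_\gamma$ is affiliated with $\mathcal M$, and write $T_\gamma$ for the Dehn twist. The formula $b_{\pm1}=E^{\pm1}b_0E^{\mp1}$ gives two rules.

First, if $\alpha,\beta$ are known and meet once, then $T_\alpha^{\pm1}\beta$ is known. Second, if two neighbors and the boundary of their window are known, then every curve in the window is known, because the Farey graph is connected.

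So all windows of the given decomposition are known. Any two pants decompositions are joined by moves which replace a curve by a neighbor in its window \cite{HT}. It suffices to show that such a move keeps all windows known. Only the windows of adjacent curves change. We may therefore work in a five-holed sphere or two-holed torus, where we need one known neighbor of the unmoved curve in its new window.

In the sphere, the move is $(\gamma_1,\gamma_2)\to(\gamma_3,\gamma_2)$ for some pentagon, and Proposition~\ref{pent} supplies $\gamma_4$.

In the torus, let $\mu,\mu',\nu$ denote nonseparating curves and $\sigma$ a separating one. There are four moves.

(i) $(\mu',\mu)\to(\sigma,\mu)$. Proposition~\ref{pent} applies again.

(ii) $(\mu,\sigma)\to(\nu,\sigma)$. Take a neighbor $\mu'$ of $\sigma$ disjoint from $\mu$. It meets $\nu$ once, and $T_\nu\mu'$ meets $\mu$ once. So $T_\mu T_\nu\mu'$ is known. It is a neighbor of $\sigma$ disjoint from $T_\mu T_\nu\mu=\nu$.

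(iii) $(\sigma,\mu)\to(\mu',\mu)$. Take $\nu$ disjoint from $\sigma$ and meeting $\mu$ once; it also meets $\mu'$ once. In forming $T_\nu T_{\mu'}^2T_\nu\mu$, each twist is applied to a curve which meets the twisting curve once, so the result is known. It is the image of $\mu$ under $(T_\nu T_{\mu'}^2)^2$, the half-twist about the boundary of the window of $\mu',\nu$. Hence it is a neighbor of $\mu$ disjoint from $\mu'$.

(iv) A move between two decompositions without separating curves is a move (i) followed by a move (iii).\qed

\noindent{\sl Proof of Theorem~\ref{main}}~ By Theorem~\ref{one}, each pair $(\alpha_i,\delta_i)$ is standard. Let $N_i$ be its factor, and let $i\ne j$. If the two windows have no pair of pants in common, then $N_i$ and $N_j$ commute by (a). If they have one or two in common, then $\alpha_i,\alpha_j$ are the curves $\gamma_1,\gamma_2$ of a pentagon, and $N_i,N_j$ commute by Proposition~\ref{pent}. The boundary lengths of $F$ commute with each $N_i$.

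Commuting type I factors give a tensor decomposition $H=\LL^{\otimes d}\otimes K$, and this is the required presentation. By Lemma~\ref{gen}, the algebra generated by all the lengths is the tensor product of $\mathcal B(\LL^{\otimes d})$ with the algebra of the boundary lengths. Apply this to the direct sum of two structures and take the commutant.\qed

The naturality required in \cite{CP} is now automatic.

\begin{cor}
On an irreducible quantum hyperbolic structure there is a unique projective unitary representation $f\mapsto U_f$ of the pure mapping class group such that $U_f\ell_\gamma U_f^{-1}=\ell_{f\gamma}$. The Dehn twist about $\alpha$ which increases the index of $\beta_n$ acts by $\exp(i\ell_\alpha^2/8\pi\hbar)$.
\end{cor}

\noindent{\sl Proof}~ The family $\ell_{f\gamma}$ is an irreducible structure with the same boundary lengths. So $U_f$ exists and is unique up to a phase. The exponential equals $E$ in a torus and $E^2$ in a sphere. It therefore acts correctly on the generators in Lemma~\ref{gen}, for any pants decomposition containing $\alpha$.\qed

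\subsection{Comparison with the Chekhov--Fock representation}

We quote the following from \cite{T1,NT,TV}. It is reviewed in \cite[Section 3]{T2}, and the four-holed sphere kernel is also treated in \cite{R,Ro}. We have conjugated the formulas of \cite{T2} by $\sqrt\rho$.

\begin{quote}
For each $F$ and each choice of boundary lengths there are length operators on $\LL^{\otimes d}$, commuting for disjoint curves, which for $s>0$ are those of Chekhov and Fock. Every pants decomposition gives a presentation in which its half-lengths are the variables. In the window of $\alpha$, the twist or half-twist acts by $E$ up to a phase, and $G_\beta$ is diagonalized by a unitary integral transform in $x$. Its kernel $u(x,x')$, the $6j$-symbol or the torus $S$-kernel, is even in $x$ and admissible on $|\im x|\le2\theta$, and
$$v(x)u_++v(-x)u_-+m_0u=2\cosh x'\,u.$$
\end{quote}

A shift of contour shows that this $G_\beta$ agrees with $B+m_0$ on $\CC$. By Lemma~\ref{model}, the two self-adjoint operators are equal, and (b) and (c) hold. So these families and their direct integrals are quantum hyperbolic structures. Theorem~\ref{main} gives

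\begin{cor}
For each choice of boundary lengths, the family just described is irreducible and is the only irreducible quantum hyperbolic structure. Every quantum hyperbolic structure is a direct integral of these. In particular, a closed surface of genus at least two has exactly one irreducible structure.
\end{cor}

\section{Conclusion}

Any operator constructed from the geodesic lengths, such as the limits at Thurston's boundary considered in \cite{CP}, is now determined by the skein relations. Likewise, to identify another construction with quantum Teichm\"uller theory it is enough to check Definition~\ref{qhs}, which involves only one-holed tori and four-holed spheres. A natural candidate is the space of Liouville conformal blocks built in \cite{BGKRX}; we have not made that verification here.

We do not know whether a resolvent condition can replace (c) when $1/2\le\hbar<1$. The value $\hbar=1$ is not covered, and neither are cone points or the other components of the real character variety.

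\appendix
\section{The model operator}

\subsection{Proof of Lemma~\ref{model}}

Let $O_1(x)=(x^2+4\theta^2)/(x^2+9\theta^2)$ and $W_1(y)=W(y)/\bigl(O_1(y+i\theta)O_1(y-i\theta)\bigr)$. Near $|\im y|\le\theta$, the function $\log W_1$ is holomorphic and equals $(1+1/\hbar)|{\rm Re}\,y|$ up to a bounded term. Put
$$O(x)=O_1(x)\exp\int_\R\frac{\log W_1(y)\,dy}{4\theta\cosh(\pi(x-y)/2\theta)}.$$
Then $O$ is even and holomorphic near $|\im x|\le2\theta$, where it has only simple zeros at $\pm2i\theta$. By Fourier transformation, $O(y+i\theta)O(y-i\theta)=W(y)$. The weight $\nu=\rho/O^2$ is comparable to $x^2/(1+x^2)$, and it depends continuously on the $\lambda_j$ in the supremum norm.

The substitution $u=Of$ identifies $\LL$ with $L^2(\R_+,\nu\,dx)$, and $\CC$ with those $u\in\CC$ which vanish at $\pm2i\theta$. It turns $B$ into $\nu^{-1}\Delta$, where
$$\Delta u=u_++u_-=2\cosh(2\theta P)u,\qquad P=i\partial_x.$$
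Since $\Delta\ge2$ and $\nu$ is bounded, $B$ has a positive lower bound.

For $h\in x^2\GG$, the function $u=\Delta^{-1}h$ is even, entire, and rapidly decreasing in strips, and $2u(2i\theta)=h(0)=0$. Hence $\Delta(e^{-\eps x^2}u)\to h$ in $L^2(\nu^{-1}dx)$. So $B\CC$ is dense, which proves part 1.

The form domain consists of the even $u$ in the Hardy space of $|\im x|<\theta$, since vanishing at points outside that strip is a dense condition. The form is $\int_\R|u(y+i\theta)|^2dy$. This proves part 2.

In the variable $\sqrt\rho f$ we have $B^{-1}=\nu^{1/2}\Delta^{-1}\nu^{1/2}$, and $\Delta^{-1}$ is convolution with a strictly positive Schwartz function. Compactness and continuity follow. Only constant functions of $x$ commute with an operator whose kernel is strictly positive. This proves part 3.

For part 4, formula (\ref{bn}) holds on $\CC$ with $f^+=vf_+$. This gives (\ref{s1}) and (c) there. For $\psi,\chi\in\CC$, each side of (\ref{red}) is the difference of the integrals of a meromorphic function over the two edges of a strip. Writing $\chi^*(z)=\overline{\chi(\bar z)}$, these functions are
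$$\tfrac12e^z\Pi(z+i\theta)\sinh(z/\hbar)\,\psi(z)\chi^*(z)\ \hbox{ on }\Sigma_-,\qquad\zeta(z)W(z-i\theta)\,\psi(z)\chi^*(z-2i\theta)\ \hbox{ on }\Sigma_+.$$
For the torus, the first is holomorphic and the second is zero. For the sphere, each has one simple pole, at the center of its strip. As $W(0)=(r_0+r_1)/4\hbar$, both sides of (\ref{red}) equal
$$-\frac{\pi i\,(r_0+r_1)^2}{4\hbar t}\,\psi(i\theta)\chi^*(i\theta).$$
So (\ref{s2}) holds weakly on $\CC$.

To pass to $D(B)$ we show that $\|f^+\|\le C\|Bf\|$. With $h=\Delta u$, this amounts to bounding $u_+$ and $u_+/x$ by $h$ and $h/x$ in $L^2(\R)$. We have $u_+=\sigma(P)h$, where $\sigma(k)=\frac12(1+\tanh2\theta k)$, and therefore
$$u_+/x=\sigma(P)(h/x)+ix^{-1}\sigma'(P)(h/x).$$
The function $\sigma'(P)(h/x)$ is odd, and its derivative has norm at most $C\|h/x\|$. Hardy's inequality gives the bound.

Consequently, for $g\in\GG$, the maps $f\mapsto b_ngf=(1+J)t^ne^{nx}g_+f^+$ with $n=0,\pm1$ are continuous in the graph norm of $B$. The same is true for $g=(A+2)^{-1}$ if $\theta<\pi/2$. All the relations extend by continuity.\qed

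\subsection{The function $\Omega$}

Put
$$\Omega_0(z)=\frac{\hbar^{-1/2}z}{\Gamma(1-iz/\pi)\,\Gamma(1-iz/\pi\hbar)},\qquad w(y)=-\frac{W(y)}{\Omega_0(i\theta+y)\,\Omega_0(i\theta-y)}.$$
The reflection formula gives $-\Omega_0(z)\Omega_0(-z)=\rho(z)$. The function $w$ is even and positive on $\R$. Near $|\im y|\le\theta$, its logarithm is holomorphic and grows at most linearly. Define a real odd function $\eta$ by
$$\eta'(x)=-\frac{\pi}{8\theta^2}\int_\R\frac{\log w(y)\,dy}{\cosh^2(\pi(x-y)/2\theta)}.$$
It is holomorphic near $|\im x|\le2\theta$, and its imaginary part grows at most linearly. By Fourier transformation, $i\eta(y+i\theta)-i\eta(y-i\theta)=\log w(y)$. Hence $\Omega=\Omega_0e^{i\eta}$ satisfies (\ref{Om}). Formula (\ref{phi}) and the bound on $S'$ follow from the integral, since $|\log W(y)|\le C(1+|y|+\sum\lambda_j)$ on $\R$.

\section{Proof of Proposition~\ref{small}}

Conditions (b) and (c) imply (b$'$), by Theorem~\ref{one} and Lemma~\ref{model}.

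Conversely, assume (b$'$) for all pairs. The space $(A+2)^{-1}D(G_0)$ is a core for $A$, and $A$ maps it into $D(G_0)$. On this space, the weak relation (\ref{s1}) and its conjugate therefore give
$$Ab_0=t^{-1}b_1+tb_{-1},\qquad b_0A=tb_1+t^{-1}b_{-1}.$$
Eliminate $b_{-1}$, and likewise eliminate $b_2$ from the relations for $(\alpha,\beta_1)$. We find that the closed subspace
$$\mathcal Y=\{(\psi,b_0\psi,b_1\psi):\psi\in D(b_0)\cap D(b_1)\}\subset H^3$$
is invariant under $(\mathbf A+2)^{-1}$, where
$$\mathbf A=A\oplus\begin{pmatrix}t^{-2}A&t-t^{-3}\\t^{-1}-t^3&t^2A\end{pmatrix}.$$
The $2\times2$ matrix has eigenvalues $2\cosh(x\pm2i\theta)$, and its left eigenvectors are given by (\ref{pm}).

Since $2\theta<\pi$, the resolvent set of $\mathbf A$ contains the connected region $\{2\cosh z:2\theta<\im z\le\pi\}$, which includes $-2$. By analytic continuation, $\mathcal Y$ is invariant under all resolvents in this region. On a contour $\im z={\rm const}\in(2\theta,\pi)$ their norms grow at most exponentially in $z$. For $g\in\GG$, Cauchy's integral along this contour defines the corresponding function of $\mathbf A$, and it preserves $\mathcal Y$. Thus $g(x)$ preserves $D(b_0)\cap D(b_1)$, and $(g\psi)^\pm=g_\pm\psi^\pm$ there.

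For $\psi\in D(G_0)$ we have $(A+2)^{-1}\psi\in D(b_0)\cap D(b_1)$. Applying the function $(A+2)^2g\in\GG$ to this vector shows that $(A+2)g\psi\in D(G_0)$. So $\DD$ lies in the domain of $G_0(A+2)$, and (b) and (c) follow.\qed

\end{document}
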